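# Bose Symmetry and the Light-Front Holography of Meson Transition Form Factors

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Chern-Simons amplitude for $\gamma^*\gamma^*\to\pi^0$ in anti-de Sitter (AdS) space treats the two photons alike, but the light-front valence overlap for the same process does not. We show that requiring the overlap to be Bose symmetric produces the holographic mapping. For massless quarks, under a mild bound on the wavefunction, three statements are equivalent: the overlap is symmetric; the wavefunction depends only on the invariant mass of the pair; the overlap equals an AdS$_5$ Chern-Simons amplitude at all spacelike virtualities. The mapping is unitary and has no adjustable normalization. We extend the equivalence of the first two statements to two classes of wavefunctions with massive quarks. For massless quarks, an exact sum rule expresses any violation of Bose symmetry through the distribution amplitude alone. We also obtain formulas, for free and soft-wall currents, which give the doubly virtual form factor in terms of the singly virtual one without reference to the meson wavefunction.

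## I. Introduction to the Two-Photon Mapping Problem

Light-front holography identifies the coordinate $z$ of AdS space with $\zeta=\sqrt{x(1-x)}\,|\mathbf b_\perp|$, the variable conjugate to the invariant mass of a quark-antiquark pair. The identification was found by equating two expressions for the elastic form factor at all momentum transfers. That comparison also fixes the longitudinal mode of the light-front wavefunction (LFWF) to be $X(x)=\sqrt{x(1-x)}$ [1].

Brodsky, Cao and de Téramond [2] applied the method to the photon-to-meson transition form factor (TFF). They used the Chern-Simons (CS) vertex studied by Grigoryan and Radyushkin [3] and normalized it to the asymptotic QCD prediction [4]. For a Gaussian mode and one real photon, they recovered the form of the light-front model of Musatov and Radyushkin [5].

The resulting distribution amplitude (DA) is proportional to $x(1-x)$ rather than $\sqrt{x(1-x)}$. Zuo and Huang [6] stressed this mismatch and argued that, at leading power, the CS vertex can only give the asymptotic DA. Following Radyushkin [7], they attributed the mismatch to the effective character of the LFWF obtained from the elastic form factor.

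Later work has proceeded along two lines. Doubly virtual CS amplitudes have been computed in increasingly realistic backgrounds, with a specified pion mode in each case [8, 9]. Holographic LFWFs have been supplied with quark masses through the invariant mass ansatz [10], with spin structure [11], and with dynamical longitudinal modes [12].

Here we determine which LFWFs can have a holographic two-photon amplitude at all. Any such amplitude obeys

$$F(Q_1^2,Q_2^2)=F(Q_2^2,Q_1^2). \tag{1}$$

On the light front this is far from automatic, since one photon creates the pair and the other scatters from it. We treat (1) as an equation for the LFWF and solve it.

That particular functions of the invariant mass satisfy (1) is not new. Such wavefunctions underlie Terentev's prescription [13] and the dispersive quark model [14]. Choi, Ryu and Ji [15] confirmed numerically that a pointlike vertex reproduces the covariant triangle, and Babiarz *et al.* [16] verified (1) numerically for potential-model wavefunctions. The relation of free-field triangles to AdS vertices is also known [17], and our use of Schwinger parameters in Sec. III is close to Gopakumar's [18]. Our main result is the converse, proved in Sec. IV: within broad classes of wavefunctions there are no other solutions. To our knowledge this converse, the sum rule of Sec. V and the profile-independent relations of Sec. VI have not been given before.

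## II. The Valence Amplitude on the Light Front

Consider a neutral pseudoscalar meson made of a quark and an antiquark of mass $m$. We write

$$\bar x=1-x,\qquad k=|\mathbf k_\perp|,\qquad M^2=\frac{k^2+m^2}{x\bar x}.$$

The valence state has an $L^z=0$ amplitude $\psi_0(x,k^2)$ and, up to phases, $L^z=\pm1$ amplitudes $ke^{\pm i\varphi}\psi_1(x,k^2)$. Charge conjugation makes $\psi_0$ and $\psi_1$ even under $x\leftrightarrow\bar x$. We choose phases so that a $\gamma_5$ vertex gives $\psi_0=m\psi_1$, and define

$$\psi_A=\psi_0-m\psi_1,\qquad \psi_P=m\,x\bar x\,\psi_1 .$$

Up to constants, these are the coefficients of $\bar u\gamma^+\gamma_5v/\sqrt{x\bar x}$ and $\bar u\gamma_5v/\sqrt{x\bar x}$. For $m=0$ we have $\psi_A=\psi_0$ and $\psi_P=0$. The DA is normalized as in [2, 4]:

$$\phi(x)=\int\frac{d^2\mathbf k_\perp}{16\pi^3}\,\psi_0,\qquad \int_0^1dx\,\phi(x)=\frac{f_\pi}{2\sqrt3}.$$

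Let the first photon carry all the plus momentum, and let the second have $q^+=0$ and $\mathbf q_\perp^2=Q_2^2$. For pointlike quark currents the valence amplitude is

$$F(Q_1^2,Q_2^2)=N\int_0^1dx\int\frac{d^2\mathbf k_\perp}{\pi}\,
\frac{\psi_A\,\mathbf q_\perp\!\cdot(\mathbf k_\perp+\bar x\mathbf q_\perp)/Q_2^2+\psi_P/x}{(\mathbf k_\perp+\bar x\mathbf q_\perp)^2+\epsilon^2}, \tag{2}$$

where $\epsilon^2=m^2+x\bar xQ_1^2$, and $N=1/(4\sqrt3\pi^2)$ for the pion. This is Eq. (2.37) of [16], with its two diagrams combined by $x\leftrightarrow\bar x$. For $m=Q_1=0$ it is the Lepage-Brodsky formula [4, 5]. Other flavors change only $N$.

With $p=\bar xQ_2$, the azimuthal integration gives

$$F=N\int_0^1dx\int_0^\infty dk^2\left[\bar x\,\psi_A\,t_A+\frac1x\,\psi_P\,t_P\right], \tag{3}$$

where

$$t_A=\frac1{2p^2}\left[1-\frac{k^2+\epsilon^2-p^2}{R}\right],\qquad t_P=\frac1R,\qquad R^2=(k^2+\epsilon^2-p^2)^2+4p^2\epsilon^2 . \tag{4}$$

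Both kernels are nonnegative and homogeneous of degree $-1$ in $(k^2,p^2,\epsilon^2)$. They satisfy

$$t_A\le\frac1{p^2},\qquad \frac{\partial t_A}{\partial k^2}=-\frac{2\epsilon^2}{R^3},\qquad R\ge2p\epsilon . \tag{5}$$

We call an LFWF *Bose symmetric* if (2) obeys (1) for all $Q_1^2,Q_2^2>0$. Equalities between wavefunctions are understood almost everywhere.

## III. Light-Front Holographic Mapping for Two Virtual Photons

### A. Soft-Wall Wavefunctions with Arbitrary Longitudinal Modes

The content of (1) is easiest to see for

$$\psi_{A,P}=h_{A,P}(x)\,e^{-\tau M^2},\qquad \tau>0. \tag{6}$$

Here $h_A$ and $h_P$ are any continuous functions on $(0,1)$, even under $x\leftrightarrow\bar x$, for which (3) converges absolutely. This family contains the soft-wall ground state with any longitudinal mode.

We write the inverse of the denominator in (2) as

$$\frac1{x\bar x}\int_0^\infty d\tau_1\,\exp\left\{-\tau_1\left[\frac{(\mathbf k_\perp+\bar x\mathbf q_\perp)^2+m^2}{x\bar x}+Q_1^2\right]\right\}.$$

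The Gaussian integral over $\mathbf k_\perp$ replaces $\mathbf k_\perp+\bar x\mathbf q_\perp$ in the numerator by $\tau\bar x\mathbf q_\perp/(\tau+\tau_1)$ and gives

$$F=N\int_0^1dx\int_0^\infty\frac{d\tau_1}{\tau+\tau_1}\left[\frac{\tau\bar x\,h_A}{\tau+\tau_1}+\frac{h_P}{x}\right]e^{-\tau_1Q_1^2-\tau_2Q_2^2-(\tau+\tau_1)m^2/(x\bar x)},$$

where $\tau_2=(\bar x/x)\,\tau\tau_1/(\tau+\tau_1)$. We now use $\tau_2$ in place of $x$, and define

$$\Sigma=\tau\tau_1+\tau\tau_2+\tau_1\tau_2,\qquad x_i=\tau\tau_i/\Sigma .$$

Then $x=x_1$, $\bar x=\tau_2(\tau+\tau_1)/\Sigma$ and $|\partial x/\partial\tau_2|=\tau\tau_1(\tau+\tau_1)/\Sigma^2$. We find

$$F=N\int_0^\infty\!\!\int_0^\infty\frac{d\tau_1d\tau_2}{\Sigma}\,e^{-\tau_1Q_1^2-\tau_2Q_2^2-\tau m^2/(x_1x_2)}\,\big[x_1x_2\,h_A(x_1)+h_P(x_1)\big]. \tag{7}$$

By uniqueness of the Laplace transform, (1) holds exactly when

$$x_1x_2h_A(x_1)+h_P(x_1)=x_1x_2h_A(x_2)+h_P(x_2)$$

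throughout the triangle $x_i>0$, $x_1+x_2<1$. The right side is affine in $x_1$. Taking two distinct, arbitrarily small values of $x_2$, we see that $xh_A(x)$ and $h_P(x)$ are both affine on $(0,1)$. Substitution gives $xh_A=\alpha x+c$ and $h_P=cx+\beta$, and charge conjugation requires $c=0$.

Thus, *for any quark mass, the wavefunction (6) is Bose symmetric if and only if $h_A$ and $h_P$ are constants.*

### B. Arbitrary Functions of the Invariant Mass

If $\psi_{A,P}=f_{A,P}(M^2)$, we can integrate (3) over $x$ at fixed $s=M^2$:

$$F=N\int_{4m^2}^\infty ds\,\big[f_A(s)\,\omega_A(s;Q_1^2,Q_2^2)+f_P(s)\,\omega_P(s;Q_1^2,Q_2^2)\big]. \tag{8}$$

The kernels $\omega_{A,P}\ge0$ do not depend on the wavefunction. Their Laplace transforms in $s$ are the two terms of (7) with $h_{A,P}=1$, which are symmetric for every $\tau$. The kernels are therefore symmetric themselves. Hence *all functions $f_A(M^2)$ and $f_P(M^2)$ for which (8) converges absolutely are Bose symmetric.*

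### C. The Chern-Simons Structure of the Valence Amplitude

Now let $m=0$ and $\psi_0=f(M^2)$. The free current in AdS space is

$$V(Q^2,z)=zQK_1(zQ)=\int_0^\infty d\tau_1\,\frac{z^2}{4\tau_1^2}\,e^{-\tau_1Q^2-z^2/4\tau_1}. \tag{9}$$

Using $\int_0^\infty dz\,z^5e^{-az^2}=a^{-3}$ with $a=\Sigma/(4\tau\tau_1\tau_2)$, we obtain

$$\frac14\int_0^\infty z\,dz\,\frac{e^{-z^2/4\tau}}{\tau}\,V(Q_1^2,z)V(Q_2^2,z)=\int d\tau_1d\tau_2\,\frac{\tau^2\tau_1\tau_2}{\Sigma^3}\,e^{-\tau_1Q_1^2-\tau_2Q_2^2}.$$

By (7), the right side is the Laplace transform of $\omega_A$. Since $e^{-z^2/4\tau}/\tau$ is the Laplace transform of $J_0(z\sqrt s)$,

$$\omega_A=\frac14\int_0^\infty z\,dz\,J_0(z\sqrt s)\,V(Q_1^2,z)V(Q_2^2,z).$$

For any square-integrable $f$, Parseval's identity for the Hankel transform now gives

$$F(Q_1^2,Q_2^2)=\frac1{2\pi}\int_0^\infty\frac{dz}{z}\,\Phi(z)\,V(Q_1^2,z)\,V(Q_2^2,z), \tag{10}$$

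where

$$\Phi(z)=\frac{z^2}{8\sqrt3\,\pi}\int_0^\infty ds\,J_0(z\sqrt s)\,f(s). \tag{11}$$

Equation (10) is the CS amplitude. The same identity shows that the mapping preserves probability:

$$\int_0^\infty\frac{dz}{z^3}\,|\Phi|^2=\frac1{96\pi^2}\int_0^\infty ds\,|f|^2=\int_0^1dx\int\frac{d^2\mathbf k_\perp}{16\pi^3}\,|\psi_0|^2 . \tag{12}$$

The Hankel transform is invertible, so every normalizable AdS mode is obtained exactly once. The coefficient $1/2\pi$, which was fixed in [2] by matching to the asymptotic QCD result, is the one that makes the two norms equal.

If $f$ is also integrable, then $\phi=\sqrt3f_\pi x\bar x$ and $\Phi\to2\pi f_\pi z^2$ as $z\to0$. In impact space the LFWF is proportional to $x\bar x\,\Phi(\zeta)/\zeta^2$. The two-photon amplitude therefore gives $z=\zeta$ with $X(x)\propto x\bar x$.

## IV. Invariant-Mass Dependence from Bose Symmetry

We now drop the assumption that the LFWF is Gaussian, or that it factorizes in any variables.

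### A. Massless Quarks

Let $m=0$ and suppose, in fixed mass units, that

$$|\psi_0|\le\frac{C}{x\bar x\,(1+M^2)^{\delta}} \tag{13}$$

for some $C$ and some $0<\delta<1$. This allows power-law tails, the standard holographic LFWF [1], and the Gaussian LFWF with a flat DA [19]. We show that *a Bose-symmetric LFWF obeying (13) depends only on $M^2$.*

The idea is that Bose symmetry and charge conjugation act as two different reflections of one Mellin variable. Together they generate a translation.

Take $u,v>0$ with $w=u+v<\delta$. By homogeneity,

$$\int_0^\infty d\epsilon^2\,(\epsilon^2)^{u-1}\int_0^\infty dp^2\,(p^2)^{v-1}\,t_A=K(u,v)\,(k^2)^{w-1}.$$

To find $K$ we integrate both sides against $e^{-k^2}$, which is allowed because $t_A\ge0$. The Gaussian integration of Sec. III A gives

$$\int_0^\infty dk^2\,e^{-k^2}t_A=\int_0^\infty\frac{d\rho}{(1+\rho)^2}\,\exp\left[-\rho\epsilon^2-\frac{\rho\,p^2}{1+\rho}\right].$$

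Hence

$$K=\frac{\Gamma(u)\Gamma(v)}{\Gamma(w)}\int_0^\infty d\rho\,\rho^{-w}(1+\rho)^{v-2}=\frac{\Gamma(u)\Gamma(1+u)\Gamma(v)\Gamma(1-w)}{\Gamma(2-v)\Gamma(w)}.$$

Regarding $\psi_0$ as a function of $x$ and $s=M^2$, define

$$g_w(x)=\int_0^\infty ds\,s^{w-1}\psi_0,\qquad
Y_w(v)=\frac{\int_0^1dx\,x^v\bar x^{1-v}g_w(x)}{\Gamma(1+v)\Gamma(2-v)}. \tag{14}$$

By (13) all these integrals converge absolutely, and the double Mellin transform of (3) is

$$\int\frac{dQ_1^2}{Q_1^2}\frac{dQ_2^2}{Q_2^2}\,(Q_1^2)^u(Q_2^2)^v\,F
=N\,\frac{\Gamma(1-w)}{\Gamma(w)}\,\Gamma(u)\Gamma(1+u)\Gamma(v)\Gamma(1+v)\,Y_w(v). \tag{15}$$

Fix $w$. The function $Y_w$ is analytic for $0<\operatorname{Re}v<1$, and its prefactor in (15) is symmetric in $u$ and $v$. Bose symmetry and charge conjugation give, respectively,

$$Y_w(v)=Y_w(w-v),\qquad Y_w(v)=Y_w(1-v). \tag{16}$$

Thus $Y_w(v)=Y_w(v+\ell)$ for $0<\operatorname{Re}v<w$, where $\ell=1-w<1$. The translates of the strip of analyticity overlap, so $Y_w$ extends to an entire function of period $\ell$.

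The strip $w/2\le\operatorname{Re}v\le1-w/2$ covers one period. On it the numerator in (14) is bounded, and

$$\frac1{\Gamma(1+v)\Gamma(2-v)}=\frac{\sin\pi v}{\pi v(1-v)}.$$

Therefore $|Y_w(v)|\le C'e^{\pi|\operatorname{Im}v|}$ in the whole plane.

By Cauchy's theorem, the Fourier coefficient $\ell^{-1}\int dv\,Y_w(v)e^{-2\pi inv/\ell}$ can be computed over one period at any height $\operatorname{Im}v=y$. Its modulus is then at most

$$C'\exp\left(\pi|y|+2\pi ny/\ell\right).$$

For $n\neq0$ this tends to zero as $ny\to-\infty$, because $\ell<1$. Hence $Y_w$ is constant.

Since $\int_0^1dx\,x^v\bar x^{1-v}=\tfrac12\Gamma(1+v)\Gamma(2-v)$, it follows that

$$\int_0^1dx\,x^v\bar x^{1-v}\,\big[g_w(x)-2Y_w\big]=0 .$$

On $\operatorname{Re}v=\tfrac12$ this is the Fourier transform, in $\ln(x/\bar x)$, of an integrable function. Thus $g_w(x)$ is independent of $x$ outside a null set.

We apply this to all rational $w\in(0,\delta)$. Outside a single null set of $x$, the Mellin transforms $g_w(x)$ agree for these $w$, and by analyticity for all $0<\operatorname{Re}w<\delta$. Uniqueness of the Mellin transform gives $\psi_0=f(M^2)$.

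Combining this with Sec. III, we have our main result. *For massless quarks and a normalizable LFWF obeying (13), the following are equivalent:*

1. *The valence amplitude is Bose symmetric.*
2. *The wavefunction $\psi_0$ depends only on $M^2$.*
3. *The valence amplitude is the CS amplitude (10) of a normalizable AdS mode.*

### B. Massive Quarks

A quark mass removes the scale invariance used above, so a different argument is needed. We take $m>0$ and a fixed spin structure of the type used in [11],

$$\psi_A=\alpha\psi,\qquad\psi_P=\beta\psi, \tag{17}$$

with constants $\alpha,\beta\ge0$ not both zero. The case $\beta=0$ is a pure $L^z=0$ state, and $\alpha=0$ is the Melosh structure of [15, 16]. We assume that $\psi$ and $\partial_x\psi$, taken at fixed $k$, are continuous and obey

$$|\psi|+|\partial_x\psi|\le Ce^{-\delta M} \tag{18}$$

for some $\delta>0$. We show that *under (17) and (18), Bose symmetry holds if and only if $\psi=f(M^2)$.* Sufficiency was proved in Sec. III B. For necessity, we subtract the function of $M^2$ which has the same DA, and prove that every transverse moment of the remainder vanishes.

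Let $\sigma(x)=m^2/(x\bar x)$ and $\nu(x)=(x\bar x)^{-1}\int dk^2\,\psi$. Define $f$ on $(4m^2,\infty)$ by

$$f(\sigma(x))=-\nu'(x)/\sigma'(x),\qquad 0<x<\tfrac12 .$$

By (18), $\nu$ vanishes at $x=0$, so $\int_{\sigma(x)}^\infty ds\,f=\nu(x)$. Also, for $0<\delta'<\delta$,

$$\int ds\,|f|\,e^{\delta'\sqrt s}=\int_0^{1/2}dx\,|\nu'|\,e^{\delta'\sqrt\sigma}<\infty .$$

The remainder $\chi=\psi-f(M^2)$ therefore satisfies

$$\int dx\,dk^2\,|\chi|\,e^{\delta'M}<\infty. \tag{19}$$

Since $k^2\le M^2/4$ and $1/(x\bar x)\le M^2/m^2$, it is integrable against all powers of $k^2$ and $1/(x\bar x)$. It is Bose symmetric by Sec. III B. Its moments $\mu_j(x)=\int dk^2\,k^{2j}\chi$ are even under $x\leftrightarrow\bar x$, and $\mu_0=0$ by construction.

Suppose that $\mu_0=\dots=\mu_{j-1}=0$ for some $j\ge1$. In the amplitude $F_\chi(\lambda Q_1^2,\lambda Q_2^2)$ we may then replace $t_A$ and $t_P$ by their Taylor remainders of order $k^{2j}$.

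From (4), $|\partial_{k^2}^{\,n}R^{-a}|\le C_{n,a}R^{-a-n}$. Together with (5), this bounds the remainders by $\lambda^{-j-1}k^{2j}$ times a constant and a fixed power of $1/(x\bar x)$. Homogeneity and dominated convergence give

$$H_j\equiv\lim_{\lambda\to\infty}\lambda^{j+1}F_\chi(\lambda Q_1^2,\lambda Q_2^2)=N\int_0^1dx\,\mu_j(x)\left[\alpha\bar x\,t_A^{(j)}+\frac\beta x\,t_P^{(j)}\right], \tag{20}$$

where $t^{(j)}_{A,P}$ is the coefficient of $k^{2j}$ at $m=0$. The function $H_j$ must be symmetric in $Q_1^2$ and $Q_2^2$.

To evaluate it, note that the coefficient of $k^{2j}$ in the azimuthal average of a function of $\mathbf p+\mathbf k_\perp$ is obtained by applying $(\nabla_{\mathbf p}^2/4)^j/(j!)^2$. We use

$$\frac1{p^2+\epsilon^2}=\int_{\operatorname{Re}v=1/2}\frac{dv}{2i\sin\pi v}\,(p^2)^{-v}(\epsilon^2)^{v-1}$$

and

$$\Big(\tfrac14\nabla^2\Big)^j(p^2)^{-v}=(v)_j^2\,(p^2)^{-v-j},\qquad
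\Big(\tfrac14\nabla^2\Big)^j\mathbf p\,(p^2)^{-v}=(v)_j(v-1)_j\,\mathbf p\,(p^2)^{-v-j},$$

where $(v)_j=v(v+1)\cdots(v+j-1)$. The result is

$$H_j=\frac N{(j!)^2}\int\frac{dv}{2i\sin\pi v}\,(v)_j^2\,S(v)\,(Q_1^2)^{v-1}(Q_2^2)^{-v-j}, \tag{21}$$

with

$$S(v)=\int_0^1dx\,\mu_j(x)\,x^{v-1}\bar x^{-v-2j}\left[\alpha\,\frac{v-1}{v+j-1}+\frac\beta{x\bar x}\right].$$

The zeros of $(v)_j^2$ cancel all the poles in the strip $-j<\operatorname{Re}v<1$, and the integrand decays exponentially in $|\operatorname{Im}v|$. We can therefore move the contour to $\operatorname{Re}v=(1-j)/2$.

Exchange of the photons acts as $v\to1-j-v$. It preserves this line and $(v)_j^2$, and multiplies $\sin\pi v$ by $(-1)^j$. Symmetry of $H_j$ thus requires

$$S(1-j-v)=(-1)^jS(v). \tag{22}$$

This is a differential equation for $\mu_j$. To see it, put $r=v+(j-1)/2$ and $y=\ln(x/\bar x)$, and define the even function $E(y)=(x\bar x)^{1/2-j}\mu_j(x)$. By (19), $e^{n|y|}E$ is integrable for every $n$. Since

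$$dx\,\mu_j\,x^{v-1}\bar x^{-v-2j}=dy\,e^{(r+j/2)y}E(y),$$

integration by parts gives $v(v+j-1)S(v)=\int dy\,e^{ry}L(y)$, where, in the sense of distributions,

$$L=\alpha\left[\Big(\partial_y+\frac j2\Big)^2-\frac14\right]\big(e^{jy/2}E\big)+\beta\left[\partial_y^2-\frac{(j-1)^2}4\right]\Big(4\cosh^2\frac y2\;e^{jy/2}E\Big).$$

The factor $v(v+j-1)$ is even in $r$, so (22) becomes

$$L(y)-(-1)^jL(-y)=0. \tag{23}$$

Because $E$ is even, (23) is a homogeneous linear second-order equation for $E(y)$. The coefficient of $E''$ is

$$\Big(\alpha+4\beta\cosh^2\frac y2\Big)\Big(e^{jy/2}-(-1)^je^{-jy/2}\Big),$$

which has no zero for $y>0$. There $E$ is a classical solution.

After division by this coefficient, the remaining coefficients are rational functions of $e^{-y}$ which stay finite as $y\to\infty$. Hence $e^{-y}=0$ is a regular singular point, and the Frobenius solutions behave as powers of $e^{-y}$, possibly multiplied by $y$. No nonzero combination of them is integrable against every $e^{ny}$. Thus $E=0$ and $\mu_j=0$.

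By induction all the moments vanish. Since $M\ge2k$, Eq. (19) makes the transverse Fourier transform of $\chi$ real analytic for almost every $x$. Its Taylor series at the origin is zero, so $\chi=0$. This completes the proof.

### C. Consequences for Holographic Wavefunctions

1. The massless result makes no assumption about the bulk theory. Suppose that a valence amplitude obeying (13) equals the two-photon amplitude of any five-dimensional action, in any background and with any number of derivatives. It must then satisfy (1), so $\psi_0=f(M^2)$, and its DA, if finite, is asymptotic. The mismatch discussed in [6] cannot be removed by modifying the CS vertex.

2. In the family (6), Bose symmetry requires exactly the factor $e^{-\tau m^2/(x\bar x)}$ postulated by the invariant mass ansatz [10]. It excludes the additional factor $(x\bar x)^{-1/2}$ inherited from the elastic form factor. For $m>0$ it also excludes longitudinal modes with power-law endpoints, such as those of [12]. These wavefunctions need contributions beyond (2) to give a consistent TFF at finite virtualities.

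3. Positivity now implies a bound on the TFF. Let $\psi_P=0$ and $\psi_0=f(M^2)\ge0$, with any $m$. At fixed $M^2$ the allowed $x$ form an interval centered at $\frac12$, on which the mean of $x\bar x$ is at least $\frac16$. Hence $\int dx\,\phi/(x\bar x)\le6\int dx\,\phi$, and $t_A\le1/p^2$ gives

   $$Q_2^2\,F(Q_1^2,Q_2^2)\le\frac2{\sqrt3}\int_0^1dx\,\frac{\phi(x)}{x\bar x}\le2f_\pi. \tag{24}$$

   The rise above $2f_\pi$ reported by BaBar [20] was not reproduced by the three models of [2]. It cannot be reproduced by any nonnegative, Bose-symmetric $L^z=0$ valence wavefunction in the classes above.

## V. A Sum Rule for the Contributions Beyond the Valence Amplitude

In QCD only the complete amplitude has to be symmetric. When the valence term is asymmetric, the remainder must compensate for it. The integrated size of this compensation can be found exactly.

Let $m=0$, and assume that $|\psi_0|(1+|\ln x\bar x|)/(x\bar x)$ is integrable over $x$ and $k^2$. From (4), the kernels for the two singly virtual limits are

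$$\bar x\,t_A\big|_{Q_2=0}=\frac{x\bar x^2Q^2}{(k^2+x\bar xQ^2)^2},\qquad
\bar x\,t_A\big|_{Q_1=0}=\frac{\theta(\bar xQ-k)}{\bar xQ^2}.$$

We integrate each over $0<Q^2<\Lambda^2$ and exchange $x\leftrightarrow\bar x$ in the second. With $W=x\bar x\Lambda^2/k^2$ and $\ln_+=\max(\ln,0)$, their difference is

$$\frac1x\left[\ln(1+W)-\frac W{1+W}-\ln_+\frac{xW}{\bar x}\right].$$

This is bounded by $(2+|\ln(x/\bar x)|)/x$. As $\Lambda\to\infty$ it tends to $[\ln(\bar x/x)-1]/x$, which does not depend on $k$. Dominated convergence gives

$$\Delta\equiv\int_0^\infty dQ^2\,\big[F(Q^2,0)-F(0,Q^2)\big]=\frac4{\sqrt3}\int_0^1dx\,\frac{\phi(x)}x\left[\ln\frac{\bar x}x-1\right]. \tag{25}$$

The left side includes all momentum scales, but the right side contains only the leading-twist DA. If the complete TFF is $F+F_{\rm rest}$, then $\int dQ^2\,[F_{\rm rest}(0,Q^2)-F_{\rm rest}(Q^2,0)]=\Delta$.

For $\phi\propto(x\bar x)^\gamma$ with $\gamma>0$, Beta integrals give

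$$\Delta=\frac{2f_\pi}3\,\frac{(2\gamma+1)(1-\gamma)}{\gamma^2}. \tag{26}$$

This vanishes for the asymptotic DA. For the standard holographic DA, $\gamma=\frac12$, it equals $8f_\pi/3$ whatever the transverse profile. The effect is large: the anomaly value $1/(4\pi^2f_\pi)$ times the characteristic scale $8\pi^2f_\pi^2$ is only $2f_\pi$.

For a finite expansion $\phi=\sqrt3f_\pi x\bar x\sum_{n\ \rm even}a_nC_n^{3/2}(\xi)$, with $\xi=2x-1$ and $a_0=1$, we use $C_n^{3/2}=P'_{n+1}$ to write

$$\int_0^1dx\,\bar x\,C_n^{3/2}\left[\ln\frac{\bar x}x-1\right]=\frac14\int_{-1}^1d\xi\,\xi P'_{n+1}\ln\frac{1+\xi}{1-\xi}-\frac12 .$$

Here $\xi P'_{n+1}=(n+1)P_{n+1}+\sum_{{\rm odd}\ l<n}(2l+1)P_l$, and each odd $P_l$ integrates against the logarithm to $4/[l(l+1)]$. Therefore

$$\Delta=4f_\pi\sum_{n\ \rm even}a_n\left[\sum_{l=1}^n\frac1l-\frac n{2(n+2)}\right]=f_\pi\,(5a_2+7a_4+\cdots). \tag{27}$$

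## VI. Doubly Virtual Form Factors from Singly Virtual Ones

Equation (10) describes a function of two variables by a single profile $\Phi$. We now eliminate the profile in favor of the measurable function $\mathcal F(Q^2)=F(Q^2,0)$.

### A. Transition Form Factor with the Free Current

Equation (9) can be written as $V(Q^2,z)=\int_0^\infty d\rho\,e^{-\rho-Q^2z^2/4\rho}$. In the product of two currents we set $\rho_1=\bar x\rho$ and $\rho_2=x\rho$, the substitution used in [3] to extract the leading power. With $s=Q_1^2/\bar x+Q_2^2/x$,

$$V(Q_1^2,z)V(Q_2^2,z)=\int_0^1dx\int_0^\infty\rho\,d\rho\,e^{-\rho-sz^2/4\rho}=\int_0^1dx\,(1-s\partial_s)V(s,z).$$

The last step is an integration by parts in $\rho$. Inserting this in (10), we obtain

$$F(Q_1^2,Q_2^2)=\int_0^1dx\,\big[\mathcal F(s)-s\mathcal F'(s)\big]_{s=Q_1^2/\bar x+Q_2^2/x}. \tag{28}$$

This relation has no parameters. By Sec. IV A it holds for every normalizable, Bose-symmetric massless LFWF obeying (13).

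It can be checked against QCD. With $d=xQ_1^2+\bar xQ_2^2$, Eq. (28) sends $s^{-n}$ to $(n+1)\int dx\,(x\bar x/d)^n$. The tree-level light-cone expansion with asymptotic twist-two and twist-four DAs is [21]

$$F=\frac{2f_\pi}3\int_0^1dx\left[\frac{6x\bar x}d-\frac{80}3\,\delta_4^2\,\frac{x^2\bar x^2}{d^2}\right], \tag{29}$$

where $\delta_4^2$ is the twist-four matrix element. Both terms satisfy (28) for every ratio $Q_1^2/Q_2^2$.

As an illustration, the monopole $\mathcal F=2f_\pi/(Q^2+\Lambda^2)$ corresponds to $\delta_4^2=27\Lambda^2/80$. For $\Lambda=m_\rho$ this is $0.20\ \mathrm{GeV}^2$, while a lattice fit in doubly virtual kinematics gives $0.15(6)\ \mathrm{GeV}^2$ [22]. The special case $\Lambda^2=8\pi^2f_\pi^2$ is the local duality model of [23].

### B. Transition Form Factor with the Dressed Current

At low virtuality the free current should be replaced by one that contains the vector meson poles. In the soft-wall model, with $a=Q^2/4\kappa^2>0$ and $t=\kappa^2z^2$, it is [2, 24]

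$$V_a=\Gamma(1+a)\,U(a,0,t)=t\int_0^\infty d\lambda\,e^{-t\lambda}\,\xi(\lambda)^a=\int_0^\infty e^{-t\lambda}\,d\big[\xi(\lambda)^a\big], \tag{30}$$

where now $\xi(\lambda)=\lambda/(1+\lambda)$. The convolution theorem gives

$$V_aV_b=t\int_0^\infty d\lambda\,e^{-t\lambda}\int_0^\lambda\xi(\lambda-\lambda')^b\,d\big[\xi(\lambda')^a\big].$$

We write $\xi=\xi(\lambda)$ and substitute $\xi(\lambda')=u\xi$. Then

$$\xi(\lambda-\lambda')=\frac{\xi(1-u)}{1-u\,\xi(2-\xi)},$$

and the inner integral is of Euler type. It equals $\xi^{a+b}G(\xi)$, with

$$G(\xi)=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}\;{}_2F_1\big(a,b;1+a+b;\xi(2-\xi)\big)=\sum_{n=0}^\infty c_n\xi^n .$$

Explicitly,

$$c_n(a,b)=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}\sum_{l=\lceil n/2\rceil}^n(-1)^{n-l}\,2^{2l-n}\binom l{n-l}\frac{(a)_l(b)_l}{l!\,(1+a+b)_l}. \tag{31}$$

To integrate term by term we need $\sum|c_n|<\infty$. For $|\xi|<1$, the number $1-\xi(2-\xi)=(1-\xi)^2$ avoids the nonpositive real axis, so $G$ is analytic in the unit disk. Its derivative is proportional to

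$$(1-\xi)\;{}_2F_1\big(a+1,b+1;a+b+2;\xi(2-\xi)\big).$$

The hypergeometric factor diverges only at $\xi=1$, and only logarithmically, so $G'$ is bounded in the disk. Parseval's identity gives $\sum n^2|c_n|^2<\infty$, and the Cauchy-Schwarz inequality then gives $\sum|c_n|<\infty$.

It follows from (30) that $V_aV_b=\sum_nc_nV_{a+b+n}$. The convergence is uniform in $z$ because $0<V_a\le1$. Thus, for any mode with $\int dz\,|\Phi|/z<\infty$, the CS amplitude with dressed currents satisfies

$$F(Q_1^2,Q_2^2)=\sum_{n=0}^\infty c_n\!\left(\frac{Q_1^2}{4\kappa^2},\frac{Q_2^2}{4\kappa^2}\right)\mathcal F\big(Q_1^2+Q_2^2+4\kappa^2n\big). \tag{32}$$

The only scale in the coefficients is $4\kappa^2$, the position of the first vector pole. In particular, (32) does not depend on the twist-two and twist-four probabilities which had to be chosen in [2].

Both (28) and (32) are linear in $\mathcal F$. They apply to the $\eta$ and $\eta'$ for any mixing angle, provided that the flavor components share the same current, as they do in [2].

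## VII. Conclusions

For massless quarks, the holographic form of the two-photon valence amplitude follows from charge conjugation and the identity of the two photons. These symmetries force the LFWF to depend only on the invariant mass. The variable $\zeta$, the AdS currents and the CS vertex with its normalization then follow. The agreement found in [2] for a Gaussian mode is one case of a unitary mapping which holds for all profiles and both virtualities, and which exhausts the Bose-symmetric wavefunctions obeying (13).

For massive quarks we have proved uniqueness in two classes: Gaussians with independent longitudinal modes for the two spin structures, and general exponentially decreasing wavefunctions with a fixed spin structure. We have not proved it for two unrestricted spin amplitudes. The relation (32) is a property of the soft-wall CS amplitude, for which we have not given a light-front derivation.

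These results concern the valence amplitude with pointlike currents, and they do not imply that the physical pion DA is asymptotic. For any other DA, the sum rule (25) states exactly how much integrated asymmetry the remaining contributions must supply. The relations (28) and (32) can be tested by comparing single-tag data with double-tag or lattice results, without choosing a meson wavefunction.
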